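\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\vecx}{\mathbf{x}}
\newcommand{\vecy}{\mathbf{y}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\SP}{\mathsf{SP}}
\newcommand{\res}{\mathsf{residue}}
\newcommand{\IMM}{\mathit{IMM}}
\newcommand{\NW}{\mathit{NW}}
\newcommand{\partialf}{\boldsymbol{\partial}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\title{A short proof of the shifted partials lower bound\\ for low-depth homogeneous formulas}
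\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Amireddy, Garg, Kayal, Saha and Thankey \cite{AGKST} showed that the \emph{shifted partials}
measure of a small homogeneous formula of low depth is far below the maximum possible, while a
projection of iterated matrix multiplication and a Nisan--Wigderson design polynomial come close
to that maximum. We give a short proof of their theorem, over every field. The measure of a
product is read off from the expansion of $f(\vecx+\vecy)$, the order of derivatives comes from a
continued fraction, and one counting lemma handles both hard polynomials. At no extra cost, the
dependence on the depth improves to the Fibonacci exponent that \cite{BDS22} obtained for
set-multilinear formulas.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

An arithmetic formula builds a polynomial from variables by sums and products, and it is
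\emph{homogeneous} if every intermediate result is a homogeneous polynomial. Lower bounds for
homogeneous formulas of depth three go back to \cite{NW97}. The shifted partials measure
\cite{Kay12,GKKS14} led to strong bounds at depth four, and Limaye, Srinivasan and Tavenas
\cite{LST21} reached every constant depth. Their argument first makes the formula
set-multilinear, which multiplies its size by $d^{O(d)}$ when the degree is $d$.

Amireddy, Garg, Kayal, Saha and Thankey \cite{AGKST} then showed that this conversion can be
avoided: shifted partials apply directly to homogeneous formulas of any low depth, and the loss
is only $2^{O(d)}$. The plan of their proof is simple, but carrying it out takes an induction
over subsets of the factors of a product, a Diophantine case analysis, and a separate calculation
for each hard polynomial. This suggests the following question.

\medskip
\noindent\textbf{Question:} Is there a proof of the theorem of \cite{AGKST} that is about as short
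as its plan?

\subsection{Our Results}

We answer this question affirmatively. For a polynomial $f$ in $n$ variables, let
$\SP_{k,\ell}(f):=\dim\langle\vecx^\ell\cdot\partialf^kf\rangle$ be the dimension of the span of
its order-$k$ partial derivatives multiplied by monomials of degree $\ell$. Write
$M(n,a):=\binom{n+a-1}{a}$ for the number of monomials of degree $a$. If $f$ is homogeneous of
degree $d$, then $\SP_{k,\ell}(f)$ is at most
\[
T:=\min\{M(n,k)M(n,\ell),\ M(n,d-k+\ell)\}.
\]
Let $F_1=F_2=1,\ F_3=2,\dots$ be the Fibonacci numbers. The polynomials $\IMM$ and $\NW$ are
defined in Section~\ref{sec:families}.

\begin{theorem}[\textbf{Shifted partials of low-depth homogeneous formulas}]\label{thm:main}
Let $n\ge d\ge2$ and $\Delta\ge1$, and put $\mu:=1/(F_{\Delta+2}-1)$. There are integers $k$ and
$\ell$ for which the following hold over every field.
\begin{enumerate}
\item Every homogeneous formula $C$ of size $s$ and product-depth at most $\Delta$ that computes
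a polynomial of degree $d$ in $n$ variables satisfies
\[
\SP_{k,\ell}(C)\le\frac{s\,2^{6d}}{(n/d)^{d^\mu/80}}\cdot T.
\]
\item An explicit projection $f$ of $\IMM_{\floor{n/d},d}$, homogeneous of degree $d$ in $n$
variables, satisfies $\SP_{k,\ell}(f)\ge2^{-5d}\,T$. So does $f=\NW_{q,d,k}$, for every prime
$q\ge d$ with $n/(2d)\le q\le n/d$.
\end{enumerate}
Hence homogeneous formulas of product-depth at most $\Delta$ for these polynomials have size at
least $2^{-11d}(n/d)^{d^\mu/80}$. For every $N\ge1$, those for $\IMM_{N,d}$ have size at least
$2^{-11d}N^{d^\mu/80}$.
\end{theorem}

\begin{remark}
We compare this with the main theorem of \cite{AGKST} (Theorem 1.3 there), in which the saving is
written as $n^{\Omega(d^{2^{1-\Delta}})}/2^{O(d)}$.
\begin{enumerate}
\item The values of $1/\mu$ are $1,2,4,7,12,\dots$, each being one more than the sum of the
previous two. So $\mu\ge2^{1-\Delta}$, with strict inequality for $\Delta\ge4$.
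\item For $\Delta\ge2$ we have $d^{d^\mu}\le d^{\sqrt d}=2^{O(d)}$. Thus the base $n/d$ can be
replaced by $n$, and the range $n<d$ is trivial. For $\Delta=1$ the replacement is valid when
$d\le n^{1-\epsilon}$, which is also assumed in \cite[Theorem 4.11]{AGKST}. Some such condition is
necessary, because for $n=O(d)$ a polynomial of degree $d$ has only $2^{O(d)}$ monomials.
\item The condition $q\ge d$ makes the evaluation points of the design distinct. By Bertrand's
postulate a suitable $q$ exists whenever $n\ge2d^2$. As in \cite{AGKST}, the parameter $k$ of the
design depends on $d$ and $\Delta$, though our value of $k$ differs from theirs.
\end{enumerate}
\end{remark}

A second result of \cite{AGKST} concerns \emph{unique parse tree} (UPT) formulas. For $\IMM$, it
follows from our lemmas with one more averaging step.

\begin{theorem}[\textbf{UPT formulas}]\label{thm:upt}
For $d\ge16$, every UPT formula computing $\IMM_{N,d}$ has size at least
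$2^{-7d}N^{(\log d-3)/8}$. For $d=\log N$ this is $N^{\Omega(\log\log N)}$.
\end{theorem}

\subsection{Techniques and proof overview}

We keep the three-step plan of \cite{AGKST} and their key quantity, the \emph{residue}. For a
product with factors of degrees $d_1,\dots,d_t$, the residue measures how far the numbers
$\theta d_i$ are from integers, where $\theta\approx k/d$. Each step gets a shorter proof.

\medskip
\noindent\textbf{Step 1: Decomposition.} A low-depth formula has to be written as a short sum of
products of high residue. In \cite{AGKST}, small factors are merged until their degrees lie in
prescribed windows, and each window is analysed by cases. We choose $\theta$ so that, at each
scale, the distance from $\theta m$ to the integers is at least \emph{proportional to $m$}. For a
continued fraction this takes two lines to check. The residue of a product of small factors is
then bounded below in terms of its total degree, so there is no merging and no case analysis.

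\medskip
\noindent\textbf{Step 2: Bounding the measure of a product.} After applying the Leibniz rule,
\cite{AGKST} must reassemble products of derivatives into derivatives of sub-products, and this
is what their induction over subsets does. We never reassemble. All derivatives of $f$ appear as
coefficients of $f(\vecx+\vecy)$, and this substitution respects products. Splitting each factor by
its degree in $\vecy$ leaves at most $2^d$ terms, and each term is bounded by counting monomials.

\medskip
\noindent\textbf{Step 3: The hard polynomials.} For both polynomials, the derivatives include many
monomials that rarely share large divisors. One application of Cauchy--Schwarz shows that any such
family has many distinct shifts. This replaces both the analysis of the word polynomial and the
inclusion--exclusion estimates for $\NW$, and it removes the restriction
$d=O((\log n/\log\log n)^2)$ in \cite[Lemma 4.8]{AGKST}.

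\medskip
The only outside result used in the proofs is the textbook error bound for the convergents of a
continued fraction (Fact~\ref{fact:cf}).

\subsection{Prior Work}

\noindent\textbf{Low-depth lower bounds.} The closest work is \cite{AGKST}, which contains the only
earlier proof of their theorem that we know. From it we take the residue, the comparison of each
factor with its proportional share of the derivatives, and the choice of $\ell$ up to constants.
The induction that expands a single large factor is used there and originates in \cite{LST21}. The
Fibonacci exponent is due to Bhargav, Dutta and Saxena \cite{BDS22}, who proved it for
set-multilinear formulas using recursively defined integer sequences. Our continued fraction is a
compact form of their idea.

\medskip
\noindent\textbf{Splitting by bidegree.} A recent preprint \cite{OAI26} proves an
$n^{\Omega(\sqrt n)}$ bound for homogeneous depth-five circuits computing $\IMM_{n,n}$ in
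characteristic zero. It uses a different measure, in which one group of variables acts by
differentiation and the other by multiplication. Its estimate for products splits the factors into
bihomogeneous parts and leads to the same residue. Lemma~\ref{lem:product} applies this splitting
to $f(\vecx+\vecy)$, which is what makes it work for shifted partials. The theorem of \cite{OAI26}
is confined to product-depth two, where it reaches much higher degrees than ours.

\medskip
\noindent\textbf{Hard polynomials.} Our projection of $\IMM$ is the word polynomial of
\cite{LST21}, described through intervals. The matrices computing it form the syndrome trellis of
a linear code \cite{Wolf78}. The design polynomial is from \cite{KSS14}. Counting shifted monomials
through pairwise overlaps is standard \cite{KSS14,FLMS15}, and second-moment versions of it appear
in \cite{KLSS17,KS17}.

\medskip
\noindent\textbf{Organization.} Section~\ref{sec:prelim} fixes notation and parameters.
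Section~\ref{sec:product} bounds the measure of a product. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:lowdepth}, and Theorem~\ref{thm:upt} in Section~\ref{sec:upt}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

Polynomials are over an arbitrary field, in the variables $\vecx=(x_1,\dots,x_n)$. We write
$\vecx^\ell$ for the set of monomials of degree $\ell$, $\partialf^kf$ for the set of partial
derivatives of $f$ of order $k$, and $\langle\cdot\rangle$ for linear span. Logarithms are to base
$2$. The distance from a real number $z$ to the nearest integer is $\norm z$. It satisfies the
triangle inequality.

\begin{definition}[\textbf{Residue}, after \cite{AGKST}]
For a real number $\theta$ and non-negative integers $d_1,\dots,d_t$, let
$\res_\theta(d_1,\dots,d_t):=\frac12\sum_i\norm{\theta d_i}$. The residue of a product of nonzero
homogeneous polynomials is the residue of the list of their degrees.
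\end{definition}

If $\sum_id_i=d$ and $k=\floor{\theta d}$, then $\sum_i|\theta-k/d|\,d_i<1$, and therefore
\begin{equation}\label{eq:round}
\res_{k/d}(d_1,\dots,d_t)\ge\res_\theta(d_1,\dots,d_t)-\tfrac12 .
\end{equation}

\subsection{The complexity measure and its parameters}

Derivatives and shifts are linear, so $\SP_{k,\ell}(f+g)\le\SP_{k,\ell}(f)+\SP_{k,\ell}(g)$. Given
integers $n\ge d$ and $1\le k\le d/2$, we always set
\begin{equation}\label{eq:params}
u:=n/d,\qquad v:=u^{k/(d-k)},\qquad \ell:=\floor{n/v},\qquad U:=u^kM(n,\ell).
\end{equation}
Then $1\le v\le u$, $v^{d-k}=u^k$ and $\ell\ge d$. The next lemma says that one more derivative is
worth about a factor $u$, and one more shift about a factor $v$.

\begin{lemma}[\textbf{Counting monomials}]\label{lem:count}
For every integer $0\le a\le d$,
\begin{enumerate}
\item $u^a\le M(n,a)\le e^{2d}u^a$,
\item $(v/2)^a\le M(n,\ell+a)/M(n,\ell)\le(2v)^a$, and $M(n,\ell-a)\le v^{-a}M(n,\ell)$.
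\end{enumerate}
In particular, $2^{-d}U\le T\le e^{2d}U$.
\end{lemma}

\begin{proof}
Item 1 follows from $n^a/a!\le M(n,a)\le(2n)^a/a!$, since $a!\le d^a$ and $(2d)^a/a!\le e^{2d}$.
For Item 2, consider the ratio $M(n,j+1)/M(n,j)=(n+j)/(j+1)$. For $j<\ell$ it is at least
$n/\ell\ge v$. For $\ell\le j<2\ell$ it lies between $n/(2\ell)\ge v/2$ and $1+n/(\ell+1)\le2v$.
The bounds on $T$ follow from Item 1 with $a=k$ and Item 2 with $a=d-k$.
\end{proof}

\subsection{Formulas and polynomial families}\label{sec:families}

A \emph{formula} is a rooted tree whose leaves are variables or constants, and whose other gates
compute linear combinations or products of their children, with any fan-in. Its \emph{size} is the
number of gates, including leaves. Its \emph{product-depth} is the largest number of product gates
on a path from the root to a leaf. We use the same letter for a formula and the polynomial it
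computes. A \emph{projection} replaces each variable by a variable or by $0$. Projections preserve
homogeneity and increase neither size nor product-depth.

\medskip
\noindent\textbf{Iterated matrix multiplication.} $\IMM_{N,d}$ is the $(1,1)$ entry of a product of
$d$ matrices of size $N\times N$, all of whose entries are distinct variables.

\medskip
\noindent\textbf{Nisan--Wigderson design polynomial.} For a prime $q\ge d$,
\[
\NW_{q,d,k}:=\sum_{h\in\F_q[z],\ \deg h<k}\ \prod_{i=1}^dx_{i,h(i)}.
\]
A polynomial in fewer than $n$ variables is regarded as a polynomial in $\vecx$, by naming its
variables with distinct elements of $\vecx$.

\section{Shifted partials of a product}\label{sec:product}

In this section, $k$ is any integer with $1\le k\le d/2$, and the other parameters are given by
\eqref{eq:params}.

\begin{lemma}[\textbf{High residue implies small measure}]\label{lem:product}
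Let $Q_1,\dots,Q_t$ be nonzero homogeneous polynomials whose degrees $d_1,\dots,d_t$ sum to $d$,
and let $\rho:=\res_{k/d}(d_1,\dots,d_t)$. Then
$\SP_{k,\ell}(Q_1\cdots Q_t)\le2^{5d}u^{-\rho}\,U$.
\end{lemma}

\begin{proof}
Let $\vecy$ be $n$ new variables, and let $f^{[j]}$ denote the part of $f(\vecx+\vecy)$ of degree
$j$ in $\vecy$. We view it as a polynomial in $\vecy$ whose \emph{coefficients} are polynomials in
$\vecx$. In any characteristic, $\partial^\alpha f$ is $\alpha!$ times the coefficient of
$\vecy^\alpha$ in $f(\vecx+\vecy)$. So it suffices to bound the span of the degree-$\ell$ shifts of
the coefficients of
\[
(Q_1\cdots Q_t)^{[k]}=\sum_{\substack{k_1+\dots+k_t=k\\0\le k_i\le d_i}}
Q_1^{[k_1]}\cdots Q_t^{[k_t]}.
\]
This sum has at most $\prod_i(d_i+1)\le2^d$ terms. Fix one of them and write it as $AB$, where $B$
is the product of the factors with index in $S:=\{i:k_i>\frac kdd_i\}$. Then $B$ is homogeneous of
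degree $c:=\sum_{i\in S}k_i$ in $\vecy$ and of degree $b:=\sum_{i\in S}(d_i-k_i)$ in $\vecx$.

The polynomial $A$ is homogeneous of degree $k-c$ in $\vecy$, so it has at most $M(n,k-c)$
coefficients. Every coefficient of $AB$ is a sum of these, each multiplied by a homogeneous
polynomial of degree $b$ in $\vecx$. By Lemma~\ref{lem:count}, the shifted coefficients of $AB$
therefore span a space of dimension at most
\[
M(n,k-c)\,M(n,\ell+b)\le(2e^2)^d\,u^{-c}v^b\,U=(2e^2)^d\,u^{-(c-\frac k{d-k}b)}\,U.
\]
The numbers $k_i-\frac kdd_i$ sum to zero, and the positive ones are those with $i\in S$. Hence
\[
c-\frac k{d-k}\,b=\frac d{d-k}\sum_{i\in S}\Big(k_i-\frac kdd_i\Big)
\ge\frac12\sum_{i=1}^t\Big|k_i-\frac kdd_i\Big|\ge\rho .
\]
Adding up the terms and using $4e^2<2^5$ proves the lemma.
\end{proof}

\section{Lower bound for low-depth homogeneous formulas}\label{sec:lowdepth}

\subsection{Choosing the ratio \texorpdfstring{$\theta$}{theta}}

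\begin{fact}[{\cite[Theorems 9 and 13]{Khi64}}]\label{fact:cf}
Let $a_1,a_2,\dots$ be positive integers, and let
$\theta=[0;a_1,a_2,\dots]=1/(a_1+1/(a_2+\cdots))$. Its convergents $p_j/D_j$ have denominators
$D_0=1$, $D_1=a_1$ and $D_{j+1}=a_{j+1}D_j+D_{j-1}$, and for all $j\ge0$,
\[
\frac1{2D_{j+1}}<|D_j\theta-p_j|<\frac1{D_{j+1}}.
\]
\end{fact}

\begin{lemma}[\textbf{Distance proportional to degree}]\label{lem:linear}
For $j\ge0$ and every integer $0\le m\le D_{j+1}/2$, we have
$\norm{\theta m}\ge m/(2D_jD_{j+1})$.
\end{lemma}

\begin{proof}
Let $\epsilon:=|D_j\theta-p_j|$. Since $m\epsilon\le1/2$, we have $\norm{D_j\theta m}=m\epsilon$.
Thus $D_j\norm{\theta m}\ge m\epsilon\ge m/(2D_{j+1})$.
\end{proof}

For an integer $\tau\ge1$, we use the number $\theta$ with $a_1:=2$ and $a_{j+1}:=\tau D_{j-1}$ for
$j\ge1$. Then $1/3<\theta<1/2$, $D_0=1$, $D_1=2$, and
\begin{equation}\label{eq:rec}
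\tau D_{j-1}D_j\le D_{j+1}\le2\tau D_{j-1}D_j\qquad(j\ge1).
\end{equation}
By the upper bound, the numbers $E_j:=2\tau D_j$ satisfy $E_{j+1}\le E_{j-1}E_j$. As
$E_0,E_1\le4\tau$, induction gives $E_j\le(4\tau)^{F_{j+1}}$. In other words,
\begin{equation}\label{eq:growth}
D_{j+1}/2\le(4\tau)^{F_{j+2}-1}\qquad(j\ge0).
\end{equation}

\subsection{Decomposition into products of high residue}

\begin{lemma}[\textbf{Decomposition}]\label{lem:decomp}
Let $j\ge0$. Let $C$ be a homogeneous formula of size $s$ and product-depth at most $j$, computing
a nonzero polynomial of degree greater than $D_{j+1}/2$. Then $C$ is a sum of at most $s$ products
of nonzero homogeneous polynomials, each product having degree $\deg C$ and
$\res_\theta\ge\tau/8$.
\end{lemma}

\begin{proof}
We use induction on $s$, for all $j$ at once. The root is not a leaf, because
$\deg C>D_{j+1}/2\ge1$. If the root is a sum gate, then $C$ is a linear combination of those
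children that are nonzero and have degree $\deg C$. We combine their decompositions, absorbing
the scalars into the factors.

Otherwise $j\ge1$ and $C=C_1\cdots C_t$, where each $C_i$ has product-depth at most $j-1$. If some
$C_i$ has degree greater than $D_j/2$, we decompose it by induction and multiply each term by the
remaining children. Additional factors cannot decrease the residue. If no $C_i$ has degree greater
than $D_j/2$, the single product $C_1\cdots C_t$ works. Indeed, by Lemma~\ref{lem:linear} and
\eqref{eq:rec}, its residue is
\[
\frac12\sum_i\norm{\theta\deg C_i}\ge\frac{\deg C}{4D_{j-1}D_j}
\ge\frac{D_{j+1}}{8D_{j-1}D_j}\ge\frac\tau8.\qedhere
\]
\end{proof}

\subsection{The hard polynomials}

In this subsection, $k$ is again any integer with $1\le k\le d/2$, with parameters
\eqref{eq:params}.

\begin{lemma}[\textbf{Spread monomials have many shifts}]\label{lem:spread}
Suppose $\partialf^kf$ contains a set $\cM$ of at least $(u/2)^k$ multilinear monomials of degree
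$d-k$. Suppose also that, for $0\le r\le d-k$, no monomial of degree $r$ divides more than
$(2v)^{d-k-r}$ members of $\cM$. Then $\SP_{k,\ell}(f)\ge3^{-d}U$.
\end{lemma}

\begin{proof}
Consider the $R:=|\cM|\,M(n,\ell)$ pairs $(m,g)\in\cM\times\vecx^\ell$. We count the ordered pairs
of these with $mg=m'g'$, according to the degree $r$ of $\gcd(m,m')$. Given $m$, there are
$\binom{d-k}r$ choices for the gcd, and then at most $(2v)^{d-k-r}$ choices for $m'$. The monomial
$g$ determines $g'$, and it must be a multiple of $m'/\gcd(m,m')$, which has degree $d-k-r$. By
Lemma~\ref{lem:count}, this leaves at most $v^{-(d-k-r)}M(n,\ell)$ choices for $g$. So the count is
at most
\[
R\sum_{r=0}^{d-k}\binom{d-k}r2^{d-k-r}=3^{d-k}R.
\]
By Cauchy--Schwarz, the number of distinct products $mg$ is at least
$R^2/(3^{d-k}R)\ge3^{-d}U$. They are linearly independent and lie in
$\vecx^\ell\cdot\partialf^kf$.
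\end{proof}

\begin{lemma}[\textbf{$\NW$ is hard}]\label{lem:nw}
If $q\ge d$ is a prime with $u/2\le q\le u$, then $\SP_{k,\ell}(\NW_{q,d,k})\ge3^{-d}U$.
\end{lemma}

\begin{proof}
There are $qd\le n$ variables. A polynomial $h$ of degree less than $k$ is determined by any $k$ of
its values. So differentiating with respect to $\prod_{i\le k}x_{i,h(i)}$ leaves the monomial
$\prod_{i>k}x_{i,h(i)}$, and these $q^k\ge(u/2)^k$ monomials are distinct because $d-k\ge k$.
A divisor of degree $r$ prescribes $r$ values of $h$. It thus divides at most one of them if
$r\ge k$, and at most $q^{k-r}\le u^k/u^r\le v^{d-k-r}$ of them if $r<k$. Now apply
Lemma~\ref{lem:spread}.
\end{proof}

\begin{lemma}[\textbf{A projection of $\IMM$ is hard}]\label{lem:imm}
There is a projection $P$ of $\IMM_{\floor u,d}$, in at most $n$ variables, with
$\SP_{k,\ell}(P)\ge3^{-d}U$.
\end{lemma}

\begin{proof}
Let $w:=\floor{\log u}$, and index the coordinates of $\F_2^{kw}$ by the integers in $[0,kw)$. Cut
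the real segment $[0,kw)$ into $k$ equal half-open intervals, called \emph{long}, and also into
$d-k$ equal half-open intervals, called \emph{short}. List all of them as $I_1,\dots,I_d$, in order
of their left endpoints. Each has length at most $w$. Let $V_j$ be the space of vectors supported
on $I_j$, which may be $\{0\}$. Then $|V_j|\le2^w\le u$ for all $j$, and
$|V_j|\le2^{\lceil kw/(d-k)\rceil}\le2v$ if $I_j$ is short. Using at most $du=n$ variables, define
\[
P:=\sum_{\substack{\sigma_1\in V_1,\dots,\sigma_d\in V_d\\ \sigma_1+\dots+\sigma_d=0}}
x_{1,\sigma_1}\cdots x_{d,\sigma_d}.
\]

\noindent\emph{The measure of $P$.} Every coordinate lies in one long and one short interval. So
the condition $\sum_j\sigma_j=0$ says that the $\sigma_j$ are the restrictions of a single vector
$\sigma\in\F_2^{kw}$. The $k$ long variables of a monomial of $P$ determine $\sigma$, and so do its
$d-k$ short variables. Differentiating with respect to the long variables therefore leaves the
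product of the short ones, and we get $2^{kw}\ge(u/2)^k$ distinct monomials in this way. A divisor
of degree $r$ fixes the variables of $r$ short intervals, leaving at most $(2v)^{d-k-r}$ choices
for the rest. Lemma~\ref{lem:spread} gives the bound.

\medskip
\noindent\emph{$P$ is a projection.} For $0\le j\le d$, let
$W_j:=(V_1+\dots+V_j)\cap(V_{j+1}+\dots+V_d)$, so that $W_0=W_d=\{0\}$. For $0<j<d$, the vectors of
$W_j$ are supported on $[a,a+w)$, where $a$ is the left endpoint of $I_{j+1}$. Hence
$|W_j|\le2^w\le\floor u$. Let $A_j$ be the $W_{j-1}\times W_j$ matrix whose $(\alpha,\beta)$ entry is
$x_{j,\alpha+\beta}$ if $\alpha+\beta\in V_j$, and $0$ otherwise. The partial sums
$\sigma_1+\dots+\sigma_j$ of a tuple with total sum $0$ lie in $W_j$. This matches such tuples
bijectively with the nonzero terms of $A_1\cdots A_d$, so $A_1\cdots A_d=P$. Finally, pad the
matrices with zeros to size $\floor u\times\floor u$.
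\end{proof}

\subsection{Putting everything together: the low-depth lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We choose $1\le k\le d/2$, depending only on $d$ and $\Delta$, so that with the parameters
\eqref{eq:params} every formula $C$ as in Item 1 satisfies
\begin{equation}\label{eq:goal}
\SP_{k,\ell}(C)\le s\,2^{5d}\,u^{-d^\mu/80}\,U.
\end{equation}

If $d^\mu<50$, take $k:=1$. At most $s$ variables occur in $C$, so
$\SP_{1,\ell}(C)\le s\,M(n,\ell)=sU/u$, which implies \eqref{eq:goal}.

If $d^\mu\ge50$, take $\tau:=\floor{d^\mu/5}$, the corresponding $\theta$, and
$k:=\floor{\theta d}$. By \eqref{eq:growth}, $D_{\Delta+1}/2\le(4\tau)^{1/\mu}<d$. So
Lemma~\ref{lem:decomp} writes $C$ as a sum of at most $s$ products, and by \eqref{eq:round} each of
them has
\[
\res_{k/d}\ge\frac\tau8-\frac12\ge\frac{d^\mu}{40}-\frac58\ge\frac{d^\mu}{80}.
\]
Lemma~\ref{lem:product} and sub-additivity now give \eqref{eq:goal}.

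Item 1 follows from \eqref{eq:goal} and $U\le2^dT$. Item 2 follows from Lemmas~\ref{lem:nw} and
\ref{lem:imm}, since $U\ge e^{-2d}T$ and $3e^2<2^5$. Comparing the two items gives the size bound.
For $\IMM_{N,d}$, take $n:=Nd$ and apply the projection of Lemma~\ref{lem:imm} to the formula.
\end{proof}

\section{Lower bound for unique-parse-tree formulas}\label{sec:upt}

This section is not needed for Theorem~\ref{thm:main}. Consider a homogeneous formula whose leaves
are variables. To obtain a \emph{parse tree}, keep one child of each sum gate and all children of
each product gate, then contract the sum gates and forget the labels. The formula is \emph{UPT} if
all its parse trees are isomorphic as rooted trees. In that case it computes either $0$ or a
polynomial whose degree is the number of leaves of the tree. The following is a variant of
\cite[Lemma 5.2]{AGKST}.

\begin{lemma}[\textbf{One degree sequence for all terms}]\label{lem:upt}
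For every rooted tree $\cT$ with $d$ leaves, there are positive integers $d_1,\dots,d_t$ with sum
$d$ and with $t\ge1+\log d$ such that the following holds. Every UPT formula of size $s$ with parse
tree $\cT$ is a sum of at most $s$ products $Q_1\cdots Q_t$, where $Q_i$ is homogeneous of degree
$d_i$.
\end{lemma}

\begin{proof}
A single leaf gets the sequence $(1)$. Otherwise, among the $r$ subtrees below the root, fix one
subtree $\cT'$ with the most leaves. Take the sequence of $\cT'$ and append the leaf counts of the
other $r-1$ subtrees. By induction, $t\ge1+\log(d/r)+(r-1)\ge1+\log d$.

Now use induction on the size of the formula, the case of a leaf being clear. The children of a
sum gate are UPT with parse tree $\cT$, and we combine their decompositions. The children of a
product gate are also UPT, since changing the isomorphism type of one subtree changes the multiset
of subtrees below the root. We decompose a child with parse tree $\cT'$ and keep the other children
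as factors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upt}]
Apply Lemma~\ref{lem:upt} to a UPT formula of size $s$ for $\IMM_{N,d}$. If $\theta$ is uniform in
$[0,1/2]$, then $\norm{\theta m}$ has mean $1/4$ for every positive integer $m$. So some
$\theta\in[0,1/2]$ has $\res_\theta(d_1,\dots,d_t)\ge t/8$. For $k:=\floor{\theta d}$, inequality
\eqref{eq:round} gives $\res_{k/d}(d_1,\dots,d_t)\ge(\log d-3)/8>0$. In particular $k\ge1$.

Take $n:=Nd$, apply the projection of Lemma~\ref{lem:imm} to the decomposition, and discard the
terms that vanish. By Lemma~\ref{lem:product},
\[
3^{-d}U\le\SP_{k,\ell}(P)\le s\,2^{5d}N^{-(\log d-3)/8}\,U.\qedhere
\]
\end{proof}

\section{Conclusion}

The shifted partials bound of \cite{AGKST} rests on three short arguments: an expansion of
$f(\vecx+\vecy)$, an induction guided by a continued fraction, and a count of collisions between
shifted monomials. Like the original proof, ours loses a factor $2^{O(d)}$, so for $\Delta\ge2$ it
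is informative only when $d$ is at most polylogarithmic in $n$. At product-depth two, \cite{OAI26}
reaches polynomial degree with a different measure.

\medskip
\noindent\textbf{Problem.} For each fixed $\Delta\ge3$, do homogeneous formulas of product-depth
$\Delta$ for $\IMM_{N,N}$ need size $N^{\Omega(N^{\mu})}$, where $\mu=1/(F_{\Delta+2}-1)$?

\end{document}
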